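\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Mueller--Tribe phase diagram.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mueller and Tribe found the phase diagram, separating possible life from certain death, for a
super-Brownian population that feeds on a nutrient which is never replaced. A short proof of
their theorem is given here. Both life and death are deduced from one martingale identity by
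inserting explicit test functions. No exit measures, spatial Markov property or embedded
oriented percolation are needed.
\end{abstract}

\section{Introduction} \label{s1}
\subsection{Statement of results} \label{s1.1}
Let $d\leq 3$ and $\beta,\gamma\geq0$, and let $\dot W$ be a space-time white noise.
Mueller and Tribe \cite{MT} introduced the system
\begin{equation} \label{spde}
\left\{
\begin{array}{ll}
\partial_t u = \Delta u + \beta uv -\gamma u + \sqrt{u} \, \dot{W}, \qquad & u_0=\mu,\\
\partial_t v = -uv, & v_0=1,
\end{array}
\right.
\end{equation}
in which a population $u$, started from a finite measure $\mu$ on $\R^d$, grows by consuming
a nutrient $v$. In their terminology, the pair $(\beta,\gamma)$ gives {\it certain death} if the event
\[
\Ext=\{u_t=0 \mbox{ for all large } t\}
\]
has probability one for every $\mu$. It gives {\it possible life} if
$P[u_t\neq0 \mbox{ for all } t]>0$ for every $\mu\neq0$. The purpose of this paper is to give
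a simpler proof of their main theorem.

\begin{Theorem}[Mueller and Tribe] \label{main}
Every pair $\beta,\gamma\geq0$ gives either possible life or certain death. For $d=2,3$ there is
a non-decreasing function $\Psi$ such that $0\leq\gamma<\Psi(\beta)$ gives possible life and
$\gamma>\Psi(\beta)$ gives certain death.
\begin{itemize}
\item If $\mathbf{d=3}$, then $0<\Psi(\beta)<\beta$ for all $\beta>0$, and
\[
0<\liminf_{\beta\to0}\beta^{-2}\Psi(\beta)\leq\limsup_{\beta\to0}\beta^{-2}\Psi(\beta)<\infty.
\]
\item If $\mathbf{d=2}$, then $0\leq\Psi(\beta)<\beta$ for all $\beta>0$, and $\Psi(\beta)>0$ for
large $\beta$.
\item If $\mathbf{d=1}$, then every pair $\beta,\gamma\geq0$ gives certain death.
\end{itemize}
\end{Theorem}

\noindent\textbf{Remarks}

\noindent\textbf{1.} The regularity of $\Psi$ is listed as an open question in \cite{MT}. The proof
below shows, at no extra cost, that $\Psi$ is Lipschitz with constant one (Corollary \ref{curve}).

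\noindent\textbf{2.} No result of \cite{MT} is assumed. From the theory of superprocesses we
quote only Dawson's Girsanov theorem and an absolute continuity theorem of Evans and Perkins.
Both are stated in section \ref{s3.1}, and both are also used in \cite{MT}.

\noindent\textbf{3.} The paper \cite{MT} contains further results, which are not part of its main
theorem and are not reproved here. These include local extinction, decompositions of exit
measures, and the limit $\Psi(\beta)/\beta\to1$ as $\beta\to\infty$. For large $\beta$ the estimates
below give $c\beta\leq\Psi(\beta)<\beta$ with $c>0$.

\subsection{The key ideas and the plan of the paper} \label{s1.2}
The proof in \cite{MT} works with solutions on bounded domains and their exit measures. A
spatial Markov property and several decompositions of these measures are established, using
historical calculus and a discretized nutrient. They then feed into comparisons with oriented
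percolation, for life, and with subcritical branching, for death. The closest later work is that of
Lalley, Perkins and Zheng \cite{LPZ}, who treat a related epidemic model, again by
comparison principles and block constructions.

Here we stay on $\R^d$ and work with the density $L_t$ of $\int_0^tu_s\,ds$, for which
$v_t=e^{-L_t}$. Let
\begin{equation} \label{H}
H\phi=\gamma\phi+\tfrac12\phi^2-\Delta\phi
\end{equation}
be the log-Laplace operator, familiar from Iscoe's work \cite{iscoe} on occupation times. Then
\begin{equation} \label{wald}
\exp\Big(\mu(\phi)+\beta\int(1-v_t)\phi\,dx-u_t(\phi)-\int L_t\,H\phi\,dx\Big)
\end{equation}
is a local martingale. This is a spatial form of Ball's Wald identity for epidemics \cite{ball}.
It is recorded in Remark (b) of \cite[section 3.1]{MT}, where it is asked whether it characterizes
the law of the total occupation and exit measures. The point of the present paper is that life and
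death can be read off from it directly, without any such characterization.

For life, take a compactly supported $w$ with $Hw\leq\delta_0$, and put $\phi=w(\cdot-x)$. On $\Ext$
the final value of (\ref{wald}) is then at least $v_\infty(x)\exp(\beta\int(1-v_\infty)\phi\,dx)$.
So a population that dies is unlikely to leave nutrient at $x$ if it has eaten much nearby.
Since $H$ is additive over functions with disjoint supports, these costs multiply over distant
points $x$. A Peierls contour count, applied to the final nutrient profile, then gives
$P[\Ext]<1$. We never need to know when the population reaches a given place, or to restart it there.

For death in $d=2,3$, take instead $w$ with $Hw\geq0$ and $\int Hw\geq1$. Integrating over the translates
of $w$ bounds the expected consumption, provided that $\beta\int w<1$. In $d=1$ a barrier
function suffices.

A comparison result is now needed only for monotonicity in $(\beta,\gamma)$. For this we borrow
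from \cite{MT} the idea of releasing the nutrient in independent packages, which is akin to
Sellke's threshold construction \cite{sellke}. The occupation measures turn out to be ordered at
every finite time, by a simple induction, and a Fourier estimate takes this ordering to the limit.

\textbf{Layout.} Section \ref{s2} states the existence, uniqueness and comparison results.
Section \ref{s3} proves existence and uniqueness and constructs $\Psi$, and section \ref{s4} proves the
comparison. Life is treated in section \ref{s5} and death in section \ref{s6}. These last two sections
can be read without section \ref{s4}.

\section{Existence, uniqueness and comparison: statements} \label{s2}
\subsection{Definition of solutions} \label{s2.1}
\textbf{Notation.} $\M$ is the space of finite measures on $\R^d$ with the weak topology, and $C_b^2$ is
the space of functions that are bounded and continuous together with two derivatives. We write
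$\mu(\phi)=\int\phi\,d\mu$ and $\la f,g\ra=\int fg\,dx$. Constants $C$ may change from line to
line. For a measure valued path $u$ put
\[
u_{[s,t]}=\int_s^tu_r\,dr,\qquad A_t=u_{[0,t]}(1),\qquad
L_t(x)=\sup_{q\in\mathbb{Q}\cap[0,t)}\ \liminf_{n\to\infty}\,n^d\,u_{[0,q]}\big(x+[0,1/n)^d\big),
\]
with $L_0=0$. Thus $L$ is a predictable function of the path, non-decreasing and left
continuous in $t$. If all the measures $u_{[0,t]}$ are absolutely continuous, then $L_t$ is a density of
$u_{[0,t]}$ for every $t$. In any equation for $u_t(\phi)$, the symbol $m(\phi)$ stands for a
continuous local martingale with
\[
m_0(\phi)=0,\qquad [m(\phi)]_t=u_{[0,t]}(\phi^2).
\]

Solutions are understood as in \cite{MT}. On some filtered probability space, $u$ is a
continuous adapted $\M$ valued process, and $v_t(x)\in[0,1]$ is predictable (jointly with $x$) and
non-increasing in $t$, with $v_0=1$. The pair solves (\ref{spde}) if
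\begin{align}
u_t(\phi)&=\mu(\phi)+\int_0^tu_s(\Delta\phi+\beta v_s\phi-\gamma\phi)\,ds+m_t(\phi),
&&\phi\in C_b^2, \label{mp1}\\
\la1-v_t,\phi\ra&=\int_0^tu_s(v_s\phi)\,ds, &&\phi\in C_c^\infty. \label{mp2}
\end{align}
Put $F(\ell)=F_{\beta,\gamma}(\ell)=\beta(1-e^{-\ell})-\gamma\ell$. A continuous adapted $\M$ valued
process $u$ solves the {\it integrated equation} if its occupation measures $u_{[0,t]}$ are absolutely continuous and
\begin{equation} \label{int}
u_t(\phi)=\mu(\phi)+\la L_t,\Delta\phi\ra+\la F(L_t),\phi\ra+m_t(\phi),\qquad\phi\in C_b^2.
\end{equation}

\begin{Proposition} \label{EU}
Fix $\beta,\gamma\geq0$ and $\mu\in\M$.
\begin{enumerate}
\item[(i)] There is a solution of (\ref{spde}), and the law $P_\mu^{\beta,\gamma}$ of $u$ is unique.
\item[(ii)] For any solution, almost surely, $v_t(x)=e^{-L_t(x)}$ for almost all $x$ and all $t$.
Moreover (\ref{mp2}) holds for all bounded Borel $\phi$, and $u$ solves the integrated equation.
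\item[(iii)] Any solution of the integrated equation has law $P_\mu^{\beta,\gamma}$.
\end{enumerate}
\end{Proposition}

In terms of the operator (\ref{H}), equation (\ref{int}) reads
\begin{equation} \label{key}
u_t(\phi)+\la L_t,H\phi\ra=\mu(\phi)+\beta\la1-v_t,\phi\ra+m_t(\phi)+\tfrac12[m(\phi)]_t .
\end{equation}
In particular (\ref{wald}) is the stochastic exponential of $-m(\phi)$.

\subsection{Comparison of occupation measures} \label{s2.2}
\begin{Proposition} \label{comp}
Suppose that $F_{\beta,\gamma}\leq F_{\tilde\beta,\tilde\gamma}$ on $[0,\infty)$. Then there is a
coupling $(u,\tilde u)$ of $P_\mu^{\beta,\gamma}$ and $P_\mu^{\tilde\beta,\tilde\gamma}$ in which
$u_{[0,t]}\leq\tilde u_{[0,t]}$ for all $t$.
\end{Proposition}

\section{Change of measure arguments} \label{s3}
\subsection{Dawson--Watanabe processes and occupation densities} \label{s3.1}
\noindent\textbf{1. Dawson's Girsanov theorem} (\cite[Theorem IV.1.6]{perkins}; see also
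\cite[section 2.1]{LPZ}). Let $b_t(x)$ be a bounded predictable function of the path
$u\in C([0,\infty),\M)$. For each $\mu\in\M$ there is exactly one law $Q_\mu^b$ on this path space under which
\begin{equation} \label{drift}
u_t(\phi)=\mu(\phi)+\int_0^tu_s(\Delta\phi+b_s\phi)\,ds+m_t(\phi),\qquad\phi\in C_b^2.
\end{equation}
For two such functions $b,b'$, the density of $Q_\mu^b$ with respect to $Q_\mu^{b'}$ on $\F_t$ is
$\exp(Z_t-\frac12[Z]_t)$, where $Z$ is a continuous $Q_\mu^{b'}$ local martingale with
$[Z]_t=\int_0^tu_s((b_s-b_s')^2)\,ds$. When $b=-c$ is constant, $u$ is the Dawson--Watanabe (DW)
process with death rate $c$.

\medskip
\noindent\textbf{2. Absolute continuity} (Evans and Perkins \cite{EP}). The laws
$Q_\mu^0[u_1\in\cdot\,]$, for non-zero $\mu\in\M$, are all equivalent.

\medskip
\noindent\textbf{3. Occupation densities.} For DW processes these were studied by Sugitani
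\cite{sugitani}. We need much less than his joint continuity, and second moments are enough. Write
$|D|$ for the total variation norm of a signed measure, and
$\|f\|_*^2=\int(1+|\xi|^2)^{1/4}|\hat f(\xi)|^2d\xi$.

\begin{Lemma} \label{reg}
Let $u$ be an adapted c\`adl\`ag $\M$ valued process such that
\begin{equation} \label{general}
u_t(\phi)=\mu(\phi)+u_{[0,t]}(\Delta\phi)+D_t(\phi)+m_t(\phi),\qquad\phi\in C_b^2,
\end{equation}
where the $D_t$ are signed measures with $|D_t|\leq\kappa A_t$ for a constant $\kappa$.
\begin{enumerate}
\item[(i)] The occupation measures are absolutely continuous, and for all $T$
\[
E\Big[\sup_{t\leq T}u_t(1)^4\Big]+E\big[\|L_T\|_*^2\big]\leq C(T,\kappa,\mu(1)).
\]
\item[(ii)] Suppose also that $|D_t-D_s|\leq\kappa(A_t-A_s)$ for $s\leq t$. Then, almost surely,
$t\mapsto L_t(x)$ is continuous for almost all $x$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof.} (i) We have $u_t(1)\leq\mu(1)+\kappa A_t+m_t(1)$ and $[m(1)]_t=A_t$. Stopping
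when $A$ reaches $n$, applying the Burkholder and Gronwall inequalities, and letting $n\to\infty$ gives
the fourth moment bound. Next take $\phi=e_\xi$ in (\ref{general}), where $e_\xi(x)=e^{i\xi\cdot x}$. This gives
\[
(1+|\xi|^2)\,|u_{[0,T]}(e_\xi)|\leq\mu(1)+u_T(1)+(1+\kappa)A_T+|m_T(e_\xi)|.
\]
Since $E|m_T(e_\xi)|^2=E[A_T]$, we get $E|u_{[0,T]}(e_\xi)|^2\leq C(1+|\xi|^2)^{-2}$. The function
$(1+|\xi|^2)^{-7/4}$ is integrable when $d\leq3$, so (i) follows from Plancherel's theorem.

(ii) Fix $0<\epsilon<T$. Solving the linear equation for $u_t(e_\xi)$ gives
\[
u_t(e_\xi)=e^{-t|\xi|^2}\mu(e_\xi)+\int_0^te^{-(t-s)|\xi|^2}\big(dD_s(e_\xi)+dm_s(e_\xi)\big),
\]
so that $E|u_t(e_\xi)|^2\leq C(1+|\xi|^2)^{-1}$ for $t\in[\epsilon,T]$. Let
$[s,s+\tau]\subseteq[\epsilon,T]$ with $\tau\leq1$. We may integrate the last bound in time, or insert it in the increment of
(\ref{general}). These give the two estimates
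\[
E|u_{[s,s+\tau]}(e_\xi)|^2\leq\frac{C\tau^2}{1+|\xi|^2},\qquad
E|u_{[s,s+\tau]}(e_\xi)|^2\leq\frac{C(|\xi|^{-2}+\tau)}{|\xi|^4}.
\]
Using the first for $|\xi|^2\leq1/\tau$ and the second otherwise, we find
$E\int(L_{s+\tau}-L_s)^2dx\leq C\tau^{3/2}$. Let $j(x)$ be the largest jump of $L_\cdot(x)$ in
$[\epsilon,T)$. Summing over a partition into intervals of length $\tau$ gives $E\int j^2dx\leq C\tau^{1/2}$,
and hence $j=0$ almost everywhere. Finally $L_{0+}=0$ almost everywhere, because $\la L_t,1\ra=A_t\to0$ as $t\downarrow0$. \qed

\medskip
In the setting of (ii) we have
\begin{equation} \label{disint}
u_t(dx)\,dt=d_tL_t(x)\,dx,
\end{equation}
since the two measures agree on rectangles. The chain rule for continuous increasing functions
then gives, for bounded Borel $\phi$,
\begin{equation} \label{chain}
\int_0^tu_s(e^{-L_s}\phi)\,ds=\la1-e^{-L_t},\phi\ra .
\end{equation}

\subsection{Existence and uniqueness} \label{s3.2}
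\textbf{Proof of Proposition \ref{EU}.} As in \cite{MT}, put $b_t=\beta e^{-L_t}-\gamma$ and
$P_\mu^{\beta,\gamma}=Q_\mu^b$. Lemma \ref{reg}(ii) applies to solutions of each of (\ref{mp1}), (\ref{int}) and
(\ref{drift}). By (\ref{chain}), the integrated equation is therefore equivalent to (\ref{drift}) for this $b$, which proves (iii).
Also by (\ref{chain}), the pair $(u,e^{-L})$ solves (\ref{spde}) under $Q_\mu^b$.

Now let $(u,v)$ be any solution. By (\ref{mp2}) and (\ref{disint}), almost surely and for almost all $x$,
\[
1-v_t(x)=\int_0^tv_s(x)\,d_sL_s(x)
\]
for all rational $t$. The left side is monotone and the right side is continuous, so this holds for all $t$.
Hence $v_t(x)=e^{-L_t(x)}$. The occupation measures do not charge the exceptional set of $x$, so $u$ solves
(\ref{drift}) and has law $Q_\mu^b$. The rest of (ii) follows from (\ref{chain}). \qed

\subsection{The critical curve $\Psi(\beta)$} \label{s3.3}
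The first lemma is a standard alternative for branching populations; compare \cite{LPZ}.

\begin{Lemma} \label{explode}
For a solution of (\ref{spde}), almost surely on $\Ext^c$, we have $u_t\neq0$ for all $t$ and
$u_t(1)\to\infty$. In particular $\Ext=\{A_\infty<\infty\}$ almost surely.
\end{Lemma}

\noindent\textbf{Proof.} Zero is absorbing, since $e^{-\beta t}u_t(1)$ is a non-negative
supermartingale. Fix $t$ and put $\lambda_s=2\beta+2/(t+1-s)$ for $s\in[t,t+1)$. Then
$\dot\lambda+\beta\lambda\leq\lambda^2/2$, so by It\^o's formula $\exp(-\lambda_su_s(1))$ is a bounded submartingale.
Letting $s\uparrow t+1$ gives
\[
P[\Ext\,|\,\F_t]\geq P[u_{t+1}=0\,|\,\F_t]\geq e^{-(2\beta+2)u_t(1)}.
\]
By L\'evy's zero-one law the left side tends to zero on $\Ext^c$. \qed

\medskip
The next proof follows the idea of \cite[section 3.3]{MT}, but does not need the compact support property.

\begin{Lemma} \label{dich}
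If $P_\mu^{\beta,\gamma}[\Ext]=1$ for one non-zero $\mu$, then this holds for all $\mu$. Hence each pair
$(\beta,\gamma)$ gives either possible life or certain death.
\end{Lemma}

\noindent\textbf{Proof.} Let $b$ be as in section \ref{s3.2}. Put $b'_t=0$ for $t\leq1$, and for $t>1$ let $b'_t$ be
$b_{t-1}$ evaluated on the shifted path $u_{1+\cdot}$. Thus $b_t'=\beta e^{-(L_t-L_1)}-\gamma$ for $t>1$ and almost all $x$.
Under both $Q_\mu^b$ and $Q_\mu^{b'}$, (\ref{disint}) gives
\begin{align*}
\int_0^\infty u_t((b_t-b_t')^2)\,dt
&\leq(\beta+\gamma)^2A_1+\beta^2\int(1-e^{-L_1})^2\int_1^\infty e^{-2(L_t-L_1)}\,d_tL_t\,dx\\
&\leq(\beta+\gamma)^2A_1+\beta^2A_1<\infty .
\end{align*}
So the density of $Q_\mu^b$ with respect to $Q_\mu^{b'}$ on $\F_t$ converges, $Q_\mu^{b'}$ almost surely, to a
limit $Y>0$. By Fatou's lemma $Q_\mu^b[B]\geq Q_\mu^{b'}[Y;B]$ for $B\in\bigcup_t\F_t$, and hence for all events $B$ by
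the monotone class theorem. The roles of $b$ and $b'$ can be exchanged, so the two laws are equivalent on $\F_\infty$.

Under $Q_\mu^{b'}$, uniqueness in (\ref{drift}) shows that the path has law $Q_\mu^0$ up to time $1$, and that given $\F_1$ the shifted path
has law $P_{u_1}^{\beta,\gamma}$. Therefore $P_\mu^{\beta,\gamma}[\Ext]=1$ if and only if
$P_{u_1}^{\beta,\gamma}[\Ext]=1$ holds $Q_\mu^0$ almost surely. By the Evans--Perkins theorem, this condition is the same
for all $\mu\neq0$. The last assertion now follows from Lemma \ref{explode}. \qed

\begin{Corollary} \label{curve}
Let $\Psi(\beta)=\inf\{\gamma\geq0:(\beta,\gamma)\mbox{ gives certain death}\}$. Then $0\leq\gamma<\Psi(\beta)$ gives
possible life and $\gamma>\Psi(\beta)$ gives certain death. Moreover
$\Psi(\beta)\leq\Psi(\beta+\epsilon)\leq\Psi(\beta)+\epsilon$ for $\epsilon>0$.
\end{Corollary}

\noindent\textbf{Proof.} By Proposition \ref{comp} and Lemma \ref{explode}, certain death is preserved when
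$F_{\beta,\gamma}$ is decreased. This happens when $\gamma$ is increased, when $\beta$ is decreased, and when both are increased by the same amount.
Combine this with Lemma \ref{dich}. \qed

\section{Approximations} \label{s4}
This section proves Proposition \ref{comp}. Let $c=\max(\gamma,\tilde\gamma)$, and put
$G(\ell)=F_{\beta,\gamma}(\ell)+c\ell$ and $\tilde G(\ell)=F_{\tilde\beta,\tilde\gamma}(\ell)+c\ell$.
These functions are non-decreasing and Lipschitz, they vanish at zero, and $G\leq\tilde G$. The integrated equation describes a DW process with
death rate $c$, to which the mass $G(L_t)\,dx$ has been added by time $t$. We shall add this mass in small packages.

\subsection{Construction and ordering} \label{s4.1}
Let $\delta=1/N$ and tile $\R^d$ by cubes $J$ of side $\delta$. For a measure $\nu$, let $\Pi\nu$ be the
function equal to $\delta^{-d}\nu(J)$ on each $J$. Take independent DW processes with death rate $c$: one process $Y$
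started at $\mu$, and for each cube $J$ and integer $k\geq1$ a package $Y^{J,k}$ started at $\delta1_J\,dx$. Define
\[
u_t^N=Y_t+\sum_{\tau(J,k)\leq t}Y^{J,k}_{t-\tau(J,k)},\qquad
\tau(J,k)=\inf\big\{t\in\{\delta,2\delta,\ldots\}:G\big(\delta^{-d}u^N_{[0,t]}(J)\big)\geq k\delta\big\}.
\]
This is an inductive definition, because $u^N_{[0,j\delta]}$ involves only the packages released before time $j\delta$.
The mass released by time $t$ has density
\begin{equation} \label{I}
I_t^N=\delta\big\lfloor\delta^{-1}G\big(\Pi u^N_{[0,t']}\big)\big\rfloor,\qquad\mbox{where }t'=\delta\lfloor t/\delta\rfloor .
\end{equation}
Thus $\la I_t^N,1\ra\leq(\beta+c)u^N_{[0,t']}(1)$, and only finitely many packages are released at each step.

The releases up to time $j\delta$ are determined by the parts of $Y$ and of the packages that have been run by then. Given this
information, the summands of $u^N$ continue on $[j\delta,(j+1)\delta)$ as independent DW processes. Adding their martingale problems gives
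\begin{equation} \label{approx}
u_t^N(\phi)=\mu(\phi)+u^N_{[0,t]}(\Delta\phi-c\phi)+\la I_t^N,\phi\ra+m_t^N(\phi),\qquad\phi\in C_b^2 .
\end{equation}

Build $\tilde u^N$ from $\tilde G$ in the same way, using the same processes $Y$ and $Y^{J,k}$. Then
\begin{equation} \label{order}
u^N_{[0,t]}\leq\tilde u^N_{[0,t]}\qquad\mbox{for all }t.
\end{equation}
Indeed, suppose that $\tilde\tau(J,k)\leq\tau(J,k)$ whenever $\tau(J,k)<j\delta$, which is vacuous for $j=1$. A package contributes
$Y^{J,k}_{[0,(t-\tau(J,k))^+]}$ to the occupation measure, and this can only grow if it is released earlier. So
(\ref{order}) holds for $t\leq j\delta$. Since $G\leq\tilde G$ and $G$ is non-decreasing, $\tau(J,k)=j\delta$ now implies
$\tilde\tau(J,k)\leq j\delta$. This completes the induction.

\subsection{Tightness} \label{s4.2}
By (\ref{approx}), Lemma \ref{reg}(i) applies to $u^N$ with $\kappa=\beta+2c$, so its bounds are uniform in $N$.
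Fix $\phi\in C_c^\infty$ and $s\leq t\leq T$. Burkholder's inequality gives $E|m_t^N(\phi)-m_s^N(\phi)|^4\leq C(t-s)^2$.
By (\ref{I}), the other terms on the right of (\ref{approx}) change over $[s,t]$ by at most
\[
C(t-s+\delta)\Big(1+\sup_{r\leq T}u_r^N(1)\Big).
\]
With Kolmogorov's criterion, this shows that the processes $u^N(\phi)$ are tight and have continuous limit points.

Give the Radon measures the vague topology, in which the sets $\{\nu:\nu(1)\leq K\}$ are compact. The total mass bound then gives
compact containment. By Jakubowski's criterion \cite{jak}, this and the tightness of each $u^N(\phi)$ imply that $u^N$ is tight in the Skorokhod space.
Its limit points are vaguely continuous. The same holds for $\tilde u^N$.

\subsection{Identification of the limit} \label{s4.3}
Passing to a subsequence and using Skorokhod's representation, we may assume that
$(u^N,\tilde u^N)\to(u,\tilde u)$ almost surely, vaguely and locally uniformly in time. The ordering (\ref{order}) passes to the limit, and
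so does the total mass bound, by Fatou's lemma. By Proposition \ref{EU}(iii) it remains to show that $u$ solves the integrated equation.
The argument for $\tilde u$ is the same.

Fix $t$. The densities $L_t^N$ of $u^N_{[0,t]}$ satisfy $\sup_NE\|L_t^N\|_*^2<\infty$, and balls for $\|\cdot\|_*$ are compact
in $L^1_{\rm loc}$ by Rellich's theorem. Since $u^N_{[0,t]}\to u_{[0,t]}$ vaguely, it follows that $u_{[0,t]}$ is absolutely continuous and that
$L_t^N\to L_t$ in $L^1_{\rm loc}$, in probability. The averaging operator $\Pi$ contracts the $L^1$ norm on each unit lattice cube, and converges
strongly to the identity there. Also $u^N_{[t',t]}(1)\to0$ in probability, and $G$ is Lipschitz. So (\ref{I}) gives
\[
I_t^N\to G(L_t)\qquad\mbox{in $L^1_{\rm loc}$, in probability.}
\]

For $\phi\in C_c^\infty$, define a continuous process $m(\phi)$ by (\ref{int}). We have just shown that $m_t^N(\phi)\to m_t(\phi)$ in probability.
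The variables $m_t^N(\phi)$ and $u^N_{[0,t]}(\phi^2)$ have bounded fourth moments. Hence the martingale property passes to the limit, and
$m_t(\phi)$ and $m_t(\phi)^2-u_{[0,t]}(\phi^2)$ are martingales in the filtration of $u$. This proves (\ref{int}) for $\phi\in C_c^\infty$, and so, by smoothing, for
compactly supported $\phi\in C_b^2$.

For general $\phi\in C_b^2$, apply this to $\phi\,\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals one near the origin. As $n\to\infty$ the right
side of (\ref{int}) converges uniformly on bounded time intervals, in probability, by dominated convergence and Doob's inequality.
So (\ref{int}) holds for $\phi$, and $u_t(\phi)$ is continuous. Taking $\phi=1$ shows that $u$ is continuous in $\M$. This proves
Proposition \ref{comp}. \qed

\section{Life} \label{s5}
In this section $d=2$ or $3$.

\subsection{A contour estimate} \label{s5.1}
\begin{Lemma} \label{life}
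There is a constant $K_0>0$ with the following property. Let $R,w_0>0$. Suppose that $w\geq0$ is square integrable,
that $w=0$ for $|x|>R$, that $w\geq w_0$ for $|x|\leq R/2$, and that
\[
Hw\leq\delta_0\quad\mbox{as distributions},\qquad\beta R^dw_0\geq K_0 .
\]
Then $(\beta,\gamma)$ gives possible life.
\end{Lemma}

\noindent\textbf{Proof.} Put $a=R/5$ and $M=\beta a^d/2$, and start the solution at $\mu=M\delta_0$. By Lemma \ref{dich} it is enough to show that
$P[\Ext]<1$. Let
\[
\nu=\mu+\beta(1-v_\infty)\,dx
\]
be all the mass ever supplied to the population. The process (\ref{wald}) is a non-negative local martingale started at one, and on $\Ext$ it is
eventually constant. So Fatou's lemma gives
\begin{equation} \label{final}
E\big[\exp\big(\nu(\phi)-\la L_\infty,H\phi\ra\big);\,\Ext\big]\leq1,\qquad\phi\in C_b^2 .
\end{equation}

Regard $\Z^2$ as a coordinate plane in $\Z^d$, and attach to each $z\in\Z^2$ the cube $J_z=a(z+[0,1)^d)$. Call $z$ {\it open} if
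$\nu(J_z)\geq M$, and {\it closed} otherwise. The origin is open, and
\begin{equation} \label{closed}
a^{-d}\int_{J_z}v_\infty\,dx>\tfrac12\qquad\mbox{if $z$ is closed.}
\end{equation}
A {\it boundary site} is a closed site with an open nearest neighbour. Let $S\subseteq\Z^2$ be a finite set whose points are all congruent
modulo $12\Z^2$. Let $B$ be the event that $\Ext$ occurs and that every $z\in S$ is a boundary site. We claim that
\begin{equation} \label{peierls}
P[B]\leq\eta^{|S|},\qquad\mbox{where }\eta=2e^{-Mw_0}.
\end{equation}

To prove this, let $\rho_\epsilon$ be a smooth symmetric probability density supported in $\{|x|\leq\epsilon\}$, where $\epsilon<R/100$, and put
$w_\epsilon=\rho_\epsilon*w$. Jensen's inequality gives $w_\epsilon^2\leq\rho_\epsilon*w^2$, so $Hw_\epsilon\leq\rho_\epsilon$. Choose points $x_z\in J_z$ and put
\[
\phi=\sum_{z\in S}w_\epsilon(\cdot-x_z).
\]
The points are at least $11a>2(R+\epsilon)$ apart, so the summands have disjoint supports. Hence
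$H\phi\leq\sum_{z\in S}\rho_\epsilon(\cdot-x_z)$. If $z'$ is a neighbour of $z$, then $J_{z'}$ lies within distance $\sqrt6\,a<R/2-\epsilon$ of $x_z$, and so
$w_\epsilon(\cdot-x_z)\geq w_0$ on $J_{z'}$. Hence $\nu(\phi)\geq|S|Mw_0$ on $B$, and (\ref{final}) gives
\[
E\Big[\prod_{z\in S}\exp\big(-\rho_\epsilon*L_\infty(x_z)\big);\,B\Big]\leq e^{-|S|Mw_0}.
\]
Average each $x_z$ over $J_z$ and let $\epsilon\to0$. On $\Ext$ the function $L_\infty$ is integrable, so $\rho_\epsilon*L_\infty\to L_\infty$ in $L^1$.
By bounded convergence,
\[
E\Big[\prod_{z\in S}a^{-d}\int_{J_z}v_\infty\,dx;\,B\Big]\leq e^{-|S|Mw_0}.
\]
Together with (\ref{closed}), this proves (\ref{peierls}).

The rest is the classical contour count of Peierls (see \cite[sections 1.4 and 11.2]{grimmett}). On $\Ext$ we have $\nu(1)\leq M+\beta A_\infty<\infty$, so
the open cluster of the origin is finite. It is therefore surrounded by a circuit in the dual lattice, each edge of which separates a site of the cluster, inside the circuit, from a
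boundary site outside it. There are at most $n3^n$ dual circuits of length $n$ around the origin. The edges of any one of them have at least $n/4$ distinct outer sites,
and at least $n/576$ of these lie in a single one of the $144$ classes modulo $12\Z^2$. So for $\eta\leq1$,
\[
P[\Ext]\leq\sum_{n\geq4}n3^n\eta^{n/576}.
\]
This is less than one when $Mw_0=\beta R^dw_0/(2\cdot5^d)$ exceeds a suitable constant. \qed

\subsection{Proof of the lower bounds on $\Psi$} \label{s5.2}
Let $\omega\geq2\pi$ be the surface measure of the unit sphere in $\R^d$. Writing $r=|x|$, define
\[
g(x)=\frac1\omega\int_{r\wedge1}^1s^{1-d}(1-\sqrt s)\,ds .
\]
For $0<r<1$ the radial derivative satisfies $\omega r^{d-1}g'=\sqrt r-1$. This tends to $-1$ at the origin and to $0$ at $r=1$. Hence, as distributions,
\[
\Delta g+\delta_0=\frac1{2\omega}\,r^{1/2-d}\,1_{\{r<1\}}.
\]
For $r<1$ we have $\omega g\leq\int_r^1s^{1-d}ds\leq r^{(1-d)/2}$, in both dimensions. So $g$ is square integrable, and $\omega g$ and $(\omega g)^2$ are both at most
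$r^{1/2-d}$. It follows that
\[
\Delta g+\delta_0\geq\tfrac14g+\tfrac\omega4g^2\geq\tfrac14g+\tfrac12g^2 .
\]

Given $\gamma>0$, put
\[
R=(4\gamma)^{-1/2},\qquad\theta=\min(1,R^{4-d}),\qquad w(x)=\theta R^{-2}g(x/R).
\]
Since $\theta^2\leq\theta$,
\[
Hw\leq\theta R^{-4}\big(\tfrac14g+\tfrac12g^2-\Delta g\big)(\cdot/R)\leq\theta R^{d-4}\delta_0\leq\delta_0 .
\]
We may take $w_0=\theta R^{-2}g_0$, where $g_0>0$ is the value of $g$ at $r=1/2$. With $K=K_0/g_0$, Lemma \ref{life} gives possible life whenever
$\beta\min(R^{d-2},R^2)\geq K$. Therefore
\begin{equation} \label{lower}
\Psi(\beta)\geq\frac14\min\Big(\frac{\beta^2}{K^2},\frac\beta K\Big)\quad\mbox{if }d=3,\qquad\quad
\Psi(\beta)\geq\frac\beta{4K}\quad\mbox{if }d=2\mbox{ and }\beta\geq K .
\end{equation}

\section{Death} \label{s6}
\subsection{Death in dimension $d=1$} \label{s6.1}
As in \cite[section 7.1]{MT}, we count the nutrient in a long interval as though it were already population, and use a barrier whose integral over the
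interval does not grow with its length. Here both steps are carried out by one submartingale.

Let $q(x)=(1+x^4)^{-1/2}$ for $x\geq0$, and $q(x)=1$ for $x<0$. Then $q\in C_b^2$ and $\int_0^\infty q\,dx\leq2$. Also $q''\leq12q^2$, because
$q''\leq12x^6(1+x^4)^{-5/2}$ for $x\geq0$. Put $\lambda=\max(48,4\beta)$ and
\[
\phi_n(x)=\lambda\big(q(n-x)+q(n+x)\big).
\]
Then $\phi_n''\leq\phi_n^2/4$ everywhere. For $|x|\geq n$ we have $\phi_n\geq\lambda$, and so $\beta\phi_n\leq\phi_n^2/4$. Consider
\[
X_t=u_t(\phi_n)+\beta\int_{-n}^nv_t\phi_n\,dx .
\]
By (\ref{mp1}) and (\ref{mp2}), its martingale part is $m(\phi_n)$ and its drift is
\[
u_t\big(\phi_n''-\gamma\phi_n+\beta v_t\phi_n1_{\{|x|>n\}}\big)\leq\tfrac12u_t(\phi_n^2).
\]
So $e^{-X_t}$ is a submartingale with values in $[0,1]$. It tends to zero on $\Ext^c$ by Lemma \ref{explode}, since $\phi_n\geq\lambda q(n)>0$. Hence
\[
P[\Ext\,|\,\F_t]\geq e^{-X_t}\geq\exp\big(-u_t(\phi_n)-4\beta\lambda\big).
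\]
As $n\to\infty$ we have $\phi_n\to0$ boundedly and pointwise, so $P[\Ext\,|\,\F_t]\geq e^{-4\beta\lambda}$ for every $t$. L\'evy's zero-one law now gives $P[\Ext]=1$.

\subsection{A first moment criterion for death} \label{s6.2}
The next lemma replaces both the block estimate of \cite[section 7.2]{MT} and the first moment iteration of \cite[section 7.3]{MT}. It is close in spirit to the latter.

\begin{Lemma} \label{death}
Suppose that $w\in C_b^2$ is non-negative, that $w$ and $\Delta w$ are integrable, and that
\[
Hw\geq0,\qquad\int Hw\,dx\geq1,\qquad\beta\int w\,dx<1 .
\]
Then $(\beta,\gamma)$ gives certain death.
\end{Lemma}

\noindent\textbf{Proof.} Write $f_x=f(\cdot-x)$, and put $X_t=u_t(w_x)+\la L_t,Hw_x\ra\geq0$. By (\ref{key}) and It\^o's formula,
\[
d(1-e^{-X_t})=e^{-X_t}\big(\beta\,d\la1-v_t,w_x\ra+dm_t(w_x)\big).
\]
The process $\la1-v_t,w_x\ra$ is non-decreasing, and the stochastic integral is a martingale by Lemma \ref{reg}(i). So
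\begin{equation} \label{first}
E[1-e^{-X_t}]\leq\mu(w_x)+\beta E\la1-v_t,w_x\ra .
\end{equation}
Let $\rho$ be the probability density proportional to $Hw$. Then $X_t\geq\la L_t,\rho_x\ra$, so Jensen's inequality gives
\[
1-e^{-X_t}\geq\la1-e^{-L_t},\rho_x\ra=\la1-v_t,\rho_x\ra .
\]
Insert this in (\ref{first}) and integrate over $x$. The expected consumption $V_t=E\la1-v_t,1\ra$ then satisfies
\[
V_t\leq\big(\mu(1)+\beta V_t\big)\int w\,dx .
\]
Since $V_t\leq E[A_t]<\infty$ and $\beta\int w\,dx<1$, it follows that $V_t$ is bounded in $t$. By (\ref{int}) with $\phi=1$, so is
$E[u_t(1)]\leq\mu(1)+\beta V_t$. Fatou's lemma gives $P[u_t(1)\to\infty]=0$, and Lemma \ref{explode} completes the proof. \qed

\subsection{Proof that $\Psi(\beta)<\beta$, and that $\Psi(\beta)\leq C\beta^2$ in $d=3$} \label{s6.3}
In this section put $r=(1+|x|^2)^{1/2}$, so that $|\nabla r|\leq1$ and $\Delta r\geq0$. For a smooth, convex, decreasing function $f$ on $[1,\infty)$ we then have
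\begin{equation} \label{radial}
\Delta f(r)=f''(r)|\nabla r|^2+f'(r)\Delta r\leq f''(r).
\end{equation}
Both test functions below are smooth, and decay exponentially together with their derivatives.

Let $\beta>0$, and let $k$ be the probability density proportional to $\exp(-r\sqrt{\beta/2})$. By (\ref{radial}), $\Delta k\leq(\beta/2)k$.
So for $\gamma\geq\beta/2$ and $\theta>0$, the function $w=\theta k$ satisfies
\[
Hw\geq0,\qquad\int Hw\,dx=\gamma\theta+\frac{\theta^2}2\int k^2dx,\qquad\beta\int w\,dx=\beta\theta .
\]
The middle expression exceeds one at $\gamma=\beta$, $\theta=1/\beta$. By continuity it also does so for some $\gamma\in[\beta/2,\beta)$ and $\theta<1/\beta$.
Lemma \ref{death} gives
\begin{equation} \label{upper1}
\Psi(\beta)<\beta\qquad\mbox{for all }\beta>0 .
\end{equation}

Now let $d=3$ and $\gamma=12s^2$ with $0<s\leq1$, and take $w=120\,r^{-2}e^{-sr}$. By (\ref{radial}),
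\[
\frac{\Delta w}w\leq\Big(s+\frac2r\Big)^2+\frac2{r^2}\leq2s^2+\frac{10}{r^2}\leq\gamma+\frac w4 .
\]
For the last step, note that $10/r^2\leq10s^2$ if $sr\geq1$, while $10/r^2\leq30/(er^2)\leq w/4$ if $sr\leq1$. Thus $Hw\geq w^2/4$. On the unit ball
$w\geq60e^{-\sqrt2}>2$, so $\int Hw\,dx\geq1$. Finally,
\[
\int w\,dx\leq120\int|x|^{-2}e^{-s|x|}\,dx=480\pi/s .
\]
Lemma \ref{death} therefore gives certain death when $480\pi\beta<s\leq1$, and so
\begin{equation} \label{upper2}
\Psi(\beta)\leq12(480\pi\beta)^2\qquad\mbox{if }d=3\mbox{ and }480\pi\beta<1 .
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} The alternative between possible life and certain death is Lemma \ref{dich}, and Corollary \ref{curve} supplies
the non-decreasing function $\Psi$. The bounds for $d=2,3$ follow from (\ref{lower}), (\ref{upper1}) and (\ref{upper2}). The case $d=1$ is section \ref{s6.1}. \qed

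\end{document}
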